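# A short proof that the strongly coupled polaron has many bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrouskas and Seiringer proved that the number of discrete eigenvalues of the Fröhlich Hamiltonian at total momentum $|P|=o(\alpha)$ diverges as the coupling $\alpha\to\infty$. We give a short, self-contained proof in the same range of momenta. It applies two commutator identities to an exact ground state. It uses no asymptotics of the ground state energy, no Pekar minimizer and no Bogoliubov theory.

## 1. Introduction

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3)$, with number operator $N$, momentum $P_f$ and field $\phi(v)=a(v)+a^*(v)$. In strong-coupling units, the Fröhlich Hamiltonian at total momentum $P\in\mathbb R^3$ is defined by the quadratic form

$$H(P)=(P_f-P)^2+\alpha^{-2}N-\alpha^{-1}\phi(v),\qquad v(y)=\frac1{2\pi^2|y|^2}.$$

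Put $H=H(0)$ and $E=\inf\sigma(H)$. The essential spectrum of $H(P)$ is $[E+\alpha^{-2},\infty)$ [7, 8]. We need only the lower bound on its edge, which we reprove. Min–max values are denoted by $\mu_1\le\mu_2\le\cdots$, and eigenvalues are counted with multiplicity, as in [1].

**Theorem.** *There is a constant $C$ with the following property. For every $n$ there are $\theta_n>0$ and $\alpha_n$ such that*

$$\mu_n(H(P))\le E+\frac{1-\theta_n}{\alpha^2}+\frac{CP^2}{\alpha^4}\qquad\text{for all }\alpha\ge\alpha_n,\ P\in\mathbb R^3. \tag{1}$$

*Consequently, if $g(\alpha)\to0$, the number of eigenvalues of $H(P)$ below its essential spectrum tends to infinity as $\alpha\to\infty$, uniformly in $|P|\le g(\alpha)\alpha$.*

### Previous results

The last assertion is the main theorem of Mitrouskas and Seiringer [1], whose critical momentum $P_{\rm c}(\alpha)$ is a constant times $\alpha$. I know of no other proof. Theirs estimates $\mu_n(H(P))$ and $E$ separately, each to precision $o(\alpha^{-2})$. The upper bound on $\mu_n$ extends the trial-state analysis of [2], and the lower bound on $E$ is the main theorem of Brooks and Seiringer [3].

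For the confined polaron, the low eigenvalues have a full asymptotic expansion [4]. At weak coupling there are no excited eigenvalues [5, 6]. The physics of such bound states is reviewed in [11].

### What is new

The proof is new. It bounds the difference $\mu_n-E$ directly, so it needs none of the estimates of [1, 2, 3]. Apart from standard facts on Fock space and quadratic forms, it uses only Hardy's inequality, Rellich's theorem and the min–max principle. Its constants are not explicit: it does not recover the Bogoliubov excitation energies or the Landau–Pekar mass that appear in the intermediate bounds of [1].

For orientation, imagine that the electron is pinned by an external potential. Let $\Psi$ be the ground state, let $L\ge0$ be the excitation energy in units of $\alpha^{-2}$, and write $L[\Phi]=\langle\Phi,L\Phi\rangle$. For $b=a(f)$ with $f$ real and normalized, the commutation relations give

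$$L[b^*\Psi]+L[b\Psi]=1,\qquad (L+1)\,b\Psi=\alpha\,(v*f)(x)\,\Psi .$$

Suppose that $b^*\Psi$ has no spectral weight appreciably below $1$. Since $\|b^*\Psi\|^2=1+\|b\Psi\|^2$, the first identity forces $(L+1)[b\Psi]\approx0$. The second identity forbids this.

Without pinning, we attach $f$ to a centre $X$ of the phonon cloud. The main new device is to compute $X$ from the *lowest* phonon coordinates only. Adding a phonon in a far octant then leaves $X$ unchanged, so the attached operators $b,b^*$ satisfy the canonical commutation relations exactly.

Several ingredients are borrowed. Centres built from quantiles, and localization in the phonon configuration, come from Brooks and Seiringer [3]. Boosting an exact ground state with such a centre is due to Brooks [9]. Localizing the electron and discarding distant phonon modes follows Lieb and Thomas [10]. Double-commutator sum rules are classical in many-body theory; see for example [12].

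## 2. A priori bounds

Throughout, $\alpha$ is large and constants are independent of $\alpha$. For a form $T$ we write $T[\Phi]=T(\Phi,\Phi)$. Put

$$\mathcal N=1+\alpha^{-2}N,\qquad \|\Phi\|_+^2=\|P_f\Phi\|^2+\|\mathcal N^{1/2}\Phi\|^2,\qquad \mathcal Q=\{\Phi:\|\Phi\|_+<\infty\}.$$

We regard $\Phi\in\mathcal F$ as a function of a finite set $Y\subset\mathbb R^3$, the phonon positions relative to the electron. On $k$-point sets the measure $dY$ is $dy_1\cdots dy_k/k!$, so that

$$\int dY\sum_{z\in Y}F(Y\setminus z,z)=\int dY\int dz\,F(Y,z). \tag{2}$$

In this picture $(a_z\Phi)(Y)=\Phi(Y\cup z)$ and $(e^{-ix\cdot P_f}\Phi)(Y)=\Phi(Y-x)$. The energy is

$$H(P)[\Phi]=\|(P_f-P)\Phi\|^2+\alpha^{-2}N[\Phi]-2\alpha^{-1}\operatorname{Re}\int v(z)\langle\Phi,a_z\Phi\rangle\,dz .$$

For a function $F$ of the configuration, put $\delta_zF(Y)=F(Y\cup z)-F(Y)$.

On the $k$-phonon sector, $k\ge1$, use the coordinates $y_1,y_2-y_1,\dots,y_k-y_1$. Then $P_f=-i\nabla_{y_1}$. Call an $\mathbb R^3$-valued measurable function $Z(y_1,\dots,y_k)$ *covariant* if translating all points by $x$ adds $x$ to $Z$. Such a $Z$ equals $y_1$ plus a function of the differences. Hardy's inequality in $y_1$ therefore gives, on this sector,

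$$\big\||Z|^{-1}\Phi\big\|^2\le4\|P_f\Phi\|^2. \tag{3}$$

**Lemma 1.** *For $\Phi\in\mathcal Q$, $s>0$ and any measurable family $\Xi_z\in\mathcal F$,*

$$\int v(z)\,|\langle\Xi_z,a_z\Phi\rangle|\,dz\le\sup_z\|(N+1)^{1/2}\Xi_z\|\,\big(s\|\Phi\|^2+s^{-1}\|P_f\Phi\|^2\big)^{1/2}.$$

*In particular, the left side is at most $\alpha\sup_z\|\mathcal N^{1/2}\Xi_z\|\,\|\Phi\|_+$.*

*Proof.* Let $w(z)=s^2+|z|^{-2}$. By (2), and by (3) with $Z=y_j$,

$$\int w(z)\|(N+1)^{-1/2}a_z\Phi\|^2dz=\int_{Y\ne\emptyset}\frac{|\Phi(Y)|^2}{|Y|}\sum_{z\in Y}w(z)\,dY\le s^2\|\Phi\|^2+4\|P_f\Phi\|^2 .$$

Since $\int v^2/w=(2\pi^2s)^{-1}$, the claim follows from the Cauchy–Schwarz inequality. ∎

With $s=4$, the interaction term is at most $\frac12\|\Phi\|_+^2+8\|\Phi\|^2$ in absolute value. Hence the forms $H(P)$ are closed on $\mathcal Q$, and

$$\tfrac12\|\Phi\|_+^2-9\|\Phi\|^2\le H[\Phi]\le9\|\Phi\|_+^2 . \tag{4}$$

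Let $N_R(Y)$ be the number of points of $Y$ outside the open ball $B_R(0)$.

**Lemma 2.**

(a) *$E\le-c_0$ for some constant $c_0>0$.*

(b) *For normalized $\Phi\in\mathcal Q$ and $R\ge1$, we have $\alpha^{-2}N_R[\Phi]\le2(H[\Phi]-E)+C/R$.*

(c) *$\inf\sigma_{\rm ess}(H(P))\ge E+\alpha^{-2}$ for all $P$.*

*Proof.* The diamagnetic inequality $\|P_f|\Phi|\|\le\|(P_f-P)\Phi\|$ and $v\ge0$ give $H(P)[\Phi]\ge H[|\Phi|]$. So $H(P)\ge E$ for all $P$. On $L^2(\mathbb R^3)\otimes\mathcal F$ consider

$$\mathbf H=-\Delta_x+\alpha^{-2}N-\alpha^{-1}\phi(v_x),\qquad v_x=v(\cdot-x).$$

Applying $e^{ix\cdot P_f}$ and then the Fourier transform in $x$ (the Lee–Low–Pines transformation) turns $\mathbf H$ into $\int^\oplus H(P)\,dP$. Thus $\mathbf H\ge E$. Below, $\zeta\in C_c^\infty(\mathbb R^3)$ is real and normalized.

(a) Take Pekar's trial state, the product of $\zeta$ and the coherent state of amplitude $\alpha\,v*\zeta^2$. Its energy is $\|\nabla\zeta\|^2-\|v*\zeta^2\|^2$. Dilating $\zeta$ to the scale $\ell$ gives $c_1\ell^{-2}-c_2\ell^{-1}$, which is negative for large $\ell$.

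Parts (b) and (c) follow from one inequality. Let $\Pi$ be an orthogonal projection in $L^2(\mathbb R^3)$, and let $N^\perp=d\Gamma(\Pi^\perp)$ count the phonons outside its range. Factor $\mathcal F=\mathcal F(\operatorname{Ran}\Pi)\otimes\mathcal F(\operatorname{Ran}\Pi^\perp)$. Then

$$\mathbf H=\mathbf H_\Pi\otimes1+\alpha^{-2}N^\perp-\alpha^{-1}\phi(\Pi^\perp v_x),$$

where $\mathbf H_\Pi$ is the form $\mathbf H$ restricted to $\{N^\perp=0\}$. In particular $\mathbf H_\Pi\ge E$. For $0<\eta<1$, completing the square gives

$$\eta\alpha^{-2}N^\perp-\alpha^{-1}\phi(\Pi^\perp v_x)\ge-\eta^{-1}\|\Pi^\perp v_x\|^2.$$

For normalized $\Phi\in\mathcal Q$, the state $\widetilde\Phi(x,Y)=\zeta(x)e^{iP\cdot x}\Phi(Y-x)$ has energy $H(P)[\Phi]+\|\nabla\zeta\|^2$. Therefore

$$(1-\eta)\alpha^{-2}N^\perp[\widetilde\Phi]\le H(P)[\Phi]-E+\|\nabla\zeta\|^2+\eta^{-1}\sup_{x\in\operatorname{supp}\zeta}\|\Pi^\perp v_x\|^2. \tag{5}$$

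(b) Take $P=0$ and $\eta=\frac12$, and let $\Pi$ be multiplication by the indicator of $B_{2R/3}(0)$. Choose $\zeta$ supported in $B_{R/3}(0)$ with $\|\nabla\zeta\|^2\le C/R^2$. Then $N^\perp[\widetilde\Phi]\ge N_R[\Phi]$, and $\|\Pi^\perp v_x\|^2\le C/R$ on $\operatorname{supp}\zeta$.

(c) Fix $\alpha$, $P$, $\eta$ and $\lambda\in\sigma_{\rm ess}(H(P))$. Let $\Phi_j\rightharpoonup0$ be a normalized Weyl sequence; it is bounded in $\|\cdot\|_+$. Replace $v$ by $v'=v1_{\{|y|\ge r\}}\in L^2$. By the proof of Lemma 1, for small $r$ this changes each $H(P)[\Phi_j]$ by at most $\eta$. Since $0\le v'\le v$, the modified form is still at least $H[|\Phi|]$. So (5) holds for it with the same $E$.

Choose $\zeta$ with $\|\nabla\zeta\|^2\le\eta$. The set $\{v'_x:x\in\operatorname{supp}\zeta\}$ is compact in $L^2$, so there is a finite-rank $\Pi$ with $\|\Pi^\perp v'_x\|\le\eta$ on $\operatorname{supp}\zeta$. The states $\widetilde\Phi_j\rightharpoonup0$ have a fixed compact support in $x$, and $\|\nabla_x\widetilde\Phi_j\|$ and $N[\widetilde\Phi_j]$ are bounded. Each subspace $\{N^\perp=0,\ N\le M\}$ of $\mathcal F$ is finite-dimensional, so Rellich's theorem gives $\|1_{\{N^\perp=0\}}\widetilde\Phi_j\|\to0$. Hence $\liminf N^\perp[\widetilde\Phi_j]\ge1$, and (5) yields $(1-\eta)\alpha^{-2}\le\lambda-E+3\eta$. Let $\eta\to0$. ∎

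Let $\Omega$ be a measurable, translation-invariant set of configurations. Its indicator commutes with $P_f$ and $N$. Restricting the form $H$ to $\mathcal Q\cap L^2(\Omega)$ therefore defines a self-adjoint operator $H_\Omega$ in $L^2(\Omega)$. Write $E_\Omega=\inf\sigma(H_\Omega)$.

We have $\mu_n(H_\Omega)\ge\mu_n(H)$ for all $n$, so $H_\Omega$ has no essential spectrum below $E+\alpha^{-2}$. The form is invariant under complex conjugation, so eigenfunctions can be chosen real. If $E_\Omega<E+\alpha^{-2}$, there is thus a real normalized ground state $\Psi$.

Let $F$ be bounded, real and translation invariant, so that it commutes with $P_f$ and $N$. Subtracting $(H-E_\Omega)(F^2\Psi,\Psi)=0$ gives the localization formula

$$(H-E_\Omega)[F\Psi]=\alpha^{-1}\int v(z)\,\langle(\delta_zF)^2\Psi,a_z\Psi\rangle\,dz. \tag{6}$$

**Lemma 3.** *There are constants $\kappa,p,R,C>0$ such that the following holds for large $\alpha$, with $m=\lfloor\kappa\alpha^2\rfloor$. If $E_\Omega<E+\alpha^{-2}$ and $\Psi$ is a real normalized ground state of $H_\Omega$, then*

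$$\|e^{\mathcal N}\Psi\|_+\le C,\qquad \int_S\Psi^2\,dY\ge p,\quad\text{where }S=\{N\ge4m,\ N_R\le m/2\}.$$

*Proof.* By Lemma 2(a), $E_\Omega\le-c_0/2$. Take $F=\exp\min(\mathcal N,M)$, so that $0\le\delta_zF\le2\alpha^{-2}F$. The inner product in (6) equals $\langle\Xi_z,a_z(F\Psi)\rangle$, where

$$\Xi_z=\frac{(\delta_zF)^2}{F+\delta_zF}\,\Psi,\qquad|\Xi_z|\le4\alpha^{-4}F|\Psi|.$$

Lemma 1 gives $H[F\Psi]\le4\alpha^{-4}\|F\Psi\|_+^2\le\frac14\|F\Psi\|_+^2$. Using (4) and then splitting at $\mathcal N=72$, we get

$$\|F\Psi\|_+^2\le36\|F\Psi\|^2\le36e^{144}+\tfrac12\|F\Psi\|_+^2 .$$

Letting $M\to\infty$ proves the first bound.

By Lemma 1 again,

$$c_0/2\le-H[\Psi]\le2\alpha^{-1}\|(N+1)^{1/2}\Psi\|\,\|\Psi\|_+ .$$

Hence $N[\Psi]\ge8\kappa\alpha^2$ for some constant $\kappa>0$. With $\mathbb P=\Psi^2dY$, it follows that

$$4\kappa\alpha^2\le\langle\Psi,N1_{\{N\ge4m\}}\Psi\rangle\le C\alpha^2\,\mathbb P(N\ge4m)^{1/2}.$$

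So $\mathbb P(N\ge4m)\ge2p$ for some constant $p>0$. Finally, Lemma 2(b) and Markov's inequality give $\mathbb P(N_R>m/2)\le C(\alpha^{-2}+R^{-1})$. This is at most $p$ for a large fixed $R$ and all large $\alpha$. ∎

From now on $\kappa$, $p$, $R$ and $m$ are as in Lemma 3.

## 3. The centre, and reduction to $P=0$

For $|Y|\ge2m$ and $i=1,2,3$, let $t^i_1\le t^i_2\le\cdots$ be the $i$-th coordinates of the points of $Y$ in increasing order. Define

$$X_i(Y)=\frac1m\sum_{j=m+1}^{2m}t^i_j,\qquad G=\big\{Y:\ |Y|\ge2m,\ \ t^i_{2m}-t^i_m\le2R\ \text{ for }i=1,2,3\big\}.$$

Then $X=(X_1,X_2,X_3)$ is covariant and $G$ is translation invariant. For $Y\in G$ put $U(Y)=X(Y)+(2R,\infty)^3$. A *free move* adds or deletes one point lying in $U(Y)$. We need three facts.

**(X1)** *If $Y\in G$, then $\delta_zX(Y)\in[-2R/m,0]^3$ for every $z$.*

Indeed, adding a point replaces $t^i_j$ by a number in $[t^i_{j-1},t^i_j]$, and the sum telescopes.

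**(X2)** *Free moves preserve $G$ and $X$. Hence they preserve $U$ and are reversible.*

Indeed, $X_i+2R\ge t^i_m+2R\ge t^i_{2m}$, so a free move leaves $t^i_1,\dots,t^i_{2m}$ unchanged.

**(X3)** *If $|Y|\ge3m$ and fewer than $m$ points of $Y$ lie outside $B_R(c)$, then $Y\in G$ and $X(Y)\in c+[-R,R]^3$.*

Indeed, in this case $c_i-R\le t^i_m\le t^i_{2m}\le c_i+R$.

Restricting to $G$ costs very little energy.

**Lemma 4.** $E\le E_G\le E+C\alpha^{-4}$.

*Proof.* Put

$$D(Y)=\min_{c\in\mathbb R^3}|Y\setminus B_R(c)|+(4m-|Y|)_+,\qquad F=(1-D/m)_+ .$$

Then $F$ is translation invariant, $|\delta_zF|\le1/m$, and $F\ge\frac12$ on $S$. By (X3), $F$ vanishes outside $G$. Let $\Psi_0$ be a real normalized ground state of $H$. Formula (6) and Lemmas 1 and 3, with $\Omega$ the set of all configurations, give $(H-E)[F\Psi_0]\le Cm^{-2}$ and $\|F\Psi_0\|^2\ge p/4$. ∎

Define

$$L=\alpha^2(H_G-E_G)\ge0 .$$

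Sections 4 and 5 prove the following statement.

**Proposition 5.** *For every $n$, $\ \limsup_{\alpha\to\infty}\mu_n(L)<1$.*

*Proof of the Theorem.* By Proposition 5 and Lemma 4, there is $\theta_n>0$ such that, for large $\alpha$,

$$\mu_{2n}(H_G)\le E+(1-\theta_n)\alpha^{-2}<0.$$

Let $\mathcal M$ be the span of the first $2n$ eigenfunctions of $H_G$. By (4), $\|\Phi\|_+^2\le18\|\Phi\|^2$ on $\mathcal M$. Define two forms on $\mathcal M$ by

$$q_\pm[\Phi]=H(\pm P)[e^{\pm iP\cdot X}\Phi].$$

Covariance of $X$ gives $(P_f\mp P)e^{\pm iP\cdot X}\Phi=e^{\pm iP\cdot X}P_f\Phi$. Hence only the interaction changes, and

$$\tfrac12(q_++q_-)[\Phi]-H[\Phi]=2\alpha^{-1}\operatorname{Re}\int v(z)\big\langle(1-\cos(P\cdot\delta_zX))\Phi,a_z\Phi\big\rangle\,dz .$$

By (X1) and Lemma 1, this is at most $CP^2\alpha^{-4}\|\Phi\|^2$.

Let $\nu$ be the right side of (1). We have shown that $q_++q_-\le2\nu$ on the $2n$-dimensional space $\mathcal M$. Diagonalize $q_+$. Either $q_+\le\nu$ on a subspace of dimension $n$, or $q_+>\nu$, and hence $q_-<\nu$, on a subspace of dimension $n$. The reflection $Y\mapsto-Y$ shows that $H(P)$ and $H(-P)$ are unitarily equivalent, so (1) holds in both cases.

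By (1), Lemma 2(c) and the min–max principle, $H(P)$ has at least $n$ eigenvalues below its essential spectrum when $\alpha\ge\alpha_n$ and $CP^2<\theta_n\alpha^2$. This gives the last assertion. ∎

## 4. Two commutator identities

From now on $\Psi$ is a real normalized ground state of $H_G$. By Lemma 4, it exists and satisfies Lemma 3. All operators act in $L^2(G)$, whose elements are extended by zero outside $G$.

### Operators attached to the centre

Call a measurable family $h=(h_Y)_{Y\in G}$ of real functions on $\mathbb R^3$ *admissible* if $h_Y$ vanishes outside $U(Y)$, $h_Y$ is unchanged under free moves of $Y$, and $\sup_Y\|h_Y\|<\infty$. For $Y\in G$ define

$$(B(h)\Phi)(Y)=\int h_Y(y)\Phi(Y\cup y)\,dy,\qquad(B^*(h)\Phi)(Y)=\sum_{y\in Y}h_Y(y)\Phi(Y\setminus y).$$

Only free moves occur in these formulas. Hence any function of $Y$ that is invariant under free moves, such as $X$, commutes with $B(h)$ and $B^*(h)$. For the same reason, the usual computations for $a$ and $a^*$ apply with $h_Y$ treated as a fixed function. By (2), $B(h)$ and $B^*(h)$ are adjoint to each other, and

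$$[B(h),B^*(h')]=\langle h_Y,h'_Y\rangle,\qquad\|B(h)\Phi\|\le\|B^*(h)\Phi\|\le\sup_Y\|h_Y\|\;\|(N+1)^{1/2}\Phi\|. \tag{7}$$

Let $\mathcal T$ be the space of real functions in $C_c^\infty((3R,\infty)^3)$. It does not depend on $\alpha$. For $f\in\mathcal T$ the family $f(\cdot-X(Y))$ is admissible. Put

$$b=b(f)=B\big(f(\cdot-X)\big),\qquad V_f(x)=\int v(z)f(z-x)\,dz .$$

The operators $b$ and $b^*$ commute with translations, hence with $P_f$, and $[b,b^*]=\|f\|^2$. The function $V_f$ is smooth and bounded, with bounded gradient.

Consequently $b$, $b^*$ and $V_f(X)$ preserve the space of $\Phi\in L^2(G)$ with $N^k\Phi\in\mathcal Q$ for all $k$. This space contains $\Psi$ by Lemma 3. All computations below take place on it, and identities involving $a_z$ hold for almost every $z$.

### Commutators with the interaction

For $z\in\mathbb R^3$ put

$$A_z=1_Ga_z,\qquad G_z=\{Y\in G:Y\cup z\in G\},\qquad\xi_z=1_{G_z}\,\delta_zX .$$

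If $Y\in G_z$, then $U(Y)\subset U(Y\cup z)$ by (X1). So a free move for $Y$ is also a free move for $Y\cup z$. By (X2), both $G_z$ and $\xi_z$ are therefore invariant under free moves. Also by (X2),

$$z\in U(Y)\quad\Longrightarrow\quad Y\in G_z\ \text{ and }\ \xi_z(Y)=0. \tag{8}$$

Since $2R/m\le R$, the function $f(\cdot-X-\xi_z)$ vanishes outside $U(Y)$. We may thus define the recoil operator

$$d_z=B\big(f(\cdot-X-\xi_z)-f(\cdot-X)\big).$$

We claim that

$$[A_z,b]=d_zA_z,\qquad[A_z,b^*]=f(z-X)+d_z^*A_z,\qquad d_z\,f(z-X)=0. \tag{9}$$

The last identity follows from (8). In the first two, all terms vanish at $Y\notin G_z$. At $Y\in G_z$ we have $X(Y\cup z)=X+\xi_z$, so

$$(A_zb\Phi)(Y)=\int f(y-X-\xi_z)\,\Phi(Y\cup y\cup z)\,dy,$$

$$(A_zb^*\Phi)(Y)=f(z-X-\xi_z)\,\Phi(Y)+\sum_{y\in Y}f(y-X-\xi_z)\,\Phi((Y\setminus y)\cup z).$$

The integral is $((b+d_z)A_z\Phi)(Y)$, and the sum is $((b^*+d_z^*)A_z\Phi)(Y)$. By (8), $f(z-X-\xi_z)=f(z-X)$. This proves (9).

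The errors caused by $d_z$ will be measured by

$$\varepsilon(f)=\alpha^{-1/2}\Big(1+\sum_{i=1}^3\|b^*(\partial_if)\Psi\|\Big)^{1/2}.$$

**Lemma 6.** *Let $f$ range over a bounded subset of a fixed finite-dimensional subspace of $\mathcal T$. Then $\varepsilon(f)\le C$, and*

$$L[b^*\Psi]+L[b\Psi]\le\|f\|^2+C\varepsilon(f), \tag{10}$$

$$\|V_f(X)\Psi\|^2\le C\,\big((L+1)[b\Psi]\big)^{1/2}+C\varepsilon(f). \tag{11}$$

*Here $C$ depends on the subset but not on $\alpha$.*

*Proof.* The bound $\varepsilon(f)\le C$ follows from (7) and Lemma 3.

*Size of the recoil.* Let $d_z^\#$ stand for $d_z$ or $d_z^*$. By (X1), $|\xi_z|\le C\alpha^{-2}$. So (7) gives

$$\|\mathcal N^kd_z^\#\Phi\|\le C_k\,\alpha^{-1}\|\mathcal N^{k+1/2}\Phi\|\qquad(k\ge0). \tag{12}$$

By Taylor's formula, $d_z^*=-\sum_i\xi_{z,i}\,b^*(\partial_if)+B^*(r)$, where $r$ is admissible and $\|r_Y\|\le C\alpha^{-4}$. Hence

$$\|d_z\Psi\|\le\|d_z^*\Psi\|\le C\alpha^{-2}\sum_i\|b^*(\partial_if)\Psi\|+C\alpha^{-3}\le C\alpha^{-1}\varepsilon(f)^2 .$$

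Together with (12) and Lemma 3, this gives, uniformly in $z$,

$$\|\mathcal Nd_z^\#\Psi\|\le\|d_z^\#\Psi\|^{1/2}\,\|\mathcal N^2d_z^\#\Psi\|^{1/2}\le C\alpha^{-1}\varepsilon(f). \tag{13}$$

*Proof of (10).* For real $\Phi,\Phi'$ we have

$$L(\Phi,\Phi')=\alpha^2\langle P_f\Phi,P_f\Phi'\rangle+\langle\Phi,(N-\alpha^2E_G)\Phi'\rangle-\alpha\int v(z)\big(\langle\Phi,A_z\Phi'\rangle+\langle\Phi',A_z\Phi\rangle\big)\,dz .$$

Subtract $L((bb^*+b^*b)\Psi,\Psi)=0$ from $L[b^*\Psi]+L[b\Psi]$. The terms with $P_f$ and $E_G$ cancel. The terms with $N$ give $\|b^*\Psi\|^2-\|b\Psi\|^2=\|f\|^2$. The interaction terms give

$$-\alpha\int v(z)\big\langle\Psi,\big([b,[A_z,b^*]]+[b^*,[A_z,b]]\big)\Psi\big\rangle\,dz .$$

By (9),

$$[b,[A_z,b^*]]=\big([b,d_z^*]-d_z^*d_z\big)A_z,\qquad[b^*,[A_z,b]]=\big([b^*,d_z]-d_zd_z^*\big)A_z .$$

All the functions involved are real, so $[b,d_z^*]+[b^*,d_z]=0$ by (7). We obtain the exact sum rule

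$$L[b^*\Psi]+L[b\Psi]=\|f\|^2+\alpha\int v(z)\big\langle(d_z^*d_z+d_zd_z^*)\Psi,a_z\Psi\big\rangle\,dz .$$

By (12) and (13), $\|\mathcal N^{1/2}(d_z^*d_z+d_zd_z^*)\Psi\|\le C\alpha^{-2}\varepsilon(f)$. Lemma 1 now gives (10).

*Proof of (11).* Let $\Theta=V_f(X)\Psi$. Covariance gives $P_f\Theta=V_f(X)P_f\Psi-i(\nabla V_f)(X)\Psi$. So $\|\Theta\|_+\le C$, and $(L+1)[\Theta]\le C\alpha^2$ by (4).

Subtract $L(b^*\Theta,\Psi)=0$ from $(L+1)(\Theta,b\Psi)$. Since $(N+1)b=bN$, only the interaction terms survive. By (9),

$$\begin{aligned}(L+1)(\Theta,b\Psi)&=\alpha\int v(z)\big(\langle\Psi,[A_z,b^*]\Theta\rangle-\langle\Theta,[A_z,b]\Psi\rangle\big)\,dz\\&=\alpha\|\Theta\|^2+\alpha\int v(z)\big(\langle d_z\Psi,a_z\Theta\rangle-\langle V_f(X)d_z^*\Psi,a_z\Psi\rangle\big)\,dz .\end{aligned}$$

By Lemma 1 and (13), the last term is at most $C\alpha\,\varepsilon(f)$ in absolute value. By the Cauchy–Schwarz inequality for the positive form $L+1$, the left side is at most $C\alpha\,((L+1)[b\Psi])^{1/2}$. Dividing by $\alpha$ gives (11). ∎

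## 5. Proof of Proposition 5

Suppose the proposition fails for some $n$. Then $\lambda:=\min\{1,\mu_n(L)\}\to1$ along a sequence $\alpha\to\infty$. The spectral subspace $K$ of $L$ for $[0,\lambda)$ has dimension less than $n$ and has a real basis. On $K^\perp$ we have $L\ge\lambda$.

**Step 1: a fixed space of test functions.** Let $\rho_\alpha$ be the distribution of $X$ under $\Psi^2dY$. Lemma 3 and (X3) give $\rho_\alpha([-R,R]^3)\ge p$. Hardy's inequality (3) with $Z=X-c$ gives $\int|x-c|^{-2}d\rho_\alpha(x)\le C$ for every $c\in\mathbb R^3$.

Pass to a subsequence along which $\rho_\alpha$ converges vaguely to a measure $\rho$. Both bounds pass to the limit. So $\rho$ is nonzero and has no atoms, and its support is infinite. Choose distinct points $x_1,\dots,x_{4n}$ in the support.

The functions $y\mapsto v(y+x_j)$ are rational and are singular at distinct points. They are therefore linearly independent on every nonempty open set, in particular on $(3R,\infty)^3$. Since $V_f(x_j)=\int v(y+x_j)f(y)\,dy$, the linear map $f\mapsto(V_f(x_j))_j$ sends $\mathcal T$ onto $\mathbb R^{4n}$. Fix a $4n$-dimensional subspace $\mathcal W\subset\mathcal T$ on which this map is injective. As $V_f$ is continuous,

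$$\int V_f^2\,d\rho>0\qquad\text{for every }f\in\mathcal W\setminus\{0\}. \tag{14}$$

**Step 2: choice of $f$.** The requirements

$$b^*(f)\Psi\perp K,\qquad b^*(\partial_if)\Psi\perp K\quad(i=1,2,3)$$

are fewer than $4n$ real linear conditions on $f$. For each $\alpha$, choose a solution $f_\alpha\in\mathcal W$ with $\|f_\alpha\|=1$. Lemma 6 applies uniformly to $f_\alpha$ and to $\partial_if_\alpha$.

**Step 3: the contradiction.** First apply (10) to $\partial_if_\alpha$, using only $\varepsilon\le C$:

$$\lambda\|b^*(\partial_if_\alpha)\Psi\|^2\le L[b^*(\partial_if_\alpha)\Psi]\le C .$$

Hence $\varepsilon(f_\alpha)\le C\alpha^{-1/2}$.

Next apply (10) to $f_\alpha$ itself, with $b=b(f_\alpha)$. Since $L[b^*\Psi]\ge\lambda\|b^*\Psi\|^2=\lambda(1+\|b\Psi\|^2)$, we get

$$\lambda\,(L+1)[b\Psi]\le L[b\Psi]+\lambda\|b\Psi\|^2\le1-\lambda+C\alpha^{-1/2}\longrightarrow0 .$$

By (11), it follows that $\int V_{f_\alpha}^2\,d\rho_\alpha\to0$.

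Along a further subsequence, $f_\alpha$ converges to some $f\in\mathcal W$ with $\|f\|=1$, and $V_{f_\alpha}\to V_f$ uniformly. Then

$$\int V_f^2\,d\rho\le\liminf\int V_f^2\,d\rho_\alpha=0,$$

which contradicts (14). This proves Proposition 5 and completes the proof of the Theorem. ∎
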